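\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MOD}{\mathrm{MOD}}
\newcommand{\LEN}{\mathrm{LEN}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Vth}{\mathbf{V}_{3/2}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\VMOD}{\mathbf{MOD}}
\newcommand{\Ms}[1]{M_{#1}^{(s)}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{One Quantifier Alternation with Modular Predicates: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

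\begin{abstract}
\noindent\textbf{Abstract.}
Kufleitner and Walter characterized the word languages definable in
$\Sigma_2[{<},\MOD]$ by an inequality for the syntactic homomorphism. Their
proof is a reduction to the theorem of Pin and Weil on $\Sigma_2[{<}]$, which in
turn rests on Simon's factorization forest theorem.

We give a direct proof which uses neither result. The difficult implication
becomes a short induction on the alphabet, whose step consists of the pigeonhole
principle and a descending chain of sets. The theorem of Pin and Weil is obtained
by taking the modulus to be one. For completeness, we also give an elementary
proof of the accompanying characterization of $\FO^2[{<},\MOD]$ and of the
equality $\FO^2[{<},\MOD]=\Delta_2[{<},\MOD]$.
\end{abstract}

\section{Introduction}

The theorems of McNaughton and Papert~\cite{mp71} and of
Sch\"utzenberger~\cite{sch65} reduce definability in first-order logic $\FO[{<}]$
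to a property of a finite monoid, namely aperiodicity. Barrington, Compton,
Straubing and Th\'erien~\cite{bcst92} found the corresponding criterion for
$\FO[{<},\MOD]$, where formulas may also test positions modulo a constant.
Criteria of this kind have since been established for many fragments. As a rule,
their necessity is a pumping argument, and the real task is to turn the algebraic
property into a formula.

For the fragment $\Sigma_2[{<}]$ of sentences with quantifier prefix
$\exists^*\forall^*$, decidability is due to Arfi~\cite{arf91}, who relied on work
of Hashiguchi. The algebraic criterion is due to Pin and Weil~\cite{pw97}. They
build the required expression by induction on the height of a factorization
forest, and Simon's theorem~\cite{sim90} supplies the bound on this height. The
survey~\cite{dgk08} follows the same route, and so does the general treatment of
polynomial closure by Place and Zeitoun~\cite{pz18}. Gla{\ss}er and
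Schmitz~\cite{gs08} handled the variant with successor by a combinatorial analysis
of loops in automata. We refer to~\cite{pz26} for the present state of the
alternation hierarchy.

With modular predicates, the first level of the hierarchy was characterized by
Chaubard, Pin and Straubing~\cite{cps06}, and two-variable logic by Dartois and
Paperman~\cite{dp13}. The main theorem of Kufleitner and Walter~\cite{kw13} says
that $L$ is definable in $\Sigma_2[{<},\MOD]$ if and only if its syntactic
homomorphism satisfies $e\Ms{e}e\le e$ for all idempotents~$e$. To prove
sufficiency, they construct an auxiliary ordered monoid from a rewriting system
and apply the theorem of Pin and Weil to it. They also show that
$\FO^2[{<},\MOD]=\Delta_2[{<},\MOD]$, extending a result of Th\'erien and
Wilke~\cite{tw98}. Later work provides general transfer theorems for modular
predicates~\cite{dp14,prw18}, which take the fragment without them as given, and
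a generalization of the second result~\cite{pz22}.

In this paper we prove both results from scratch, with all the equivalent
conditions stated in~\cite{kw13}; see Table~\ref{tab:tools}. Apart from the
definition of the syntactic homomorphism and prenex normal forms, we only use
that first-order definable languages are regular.

\begin{table}[t]\centering\small
\begin{tabular}{lp{58mm}p{50mm}}
\toprule
Fragment & Sufficiency in~\cite{kw13} & Sufficiency in this paper\\
\midrule
$\Sigma_2[{<},\MOD]$ & auxiliary monoid, Pin--Weil theorem, factorization forests
 & pigeonhole principle, one descending chain\\[2pt]
$\FO^2[{<},\MOD]$ & stable Green's relations, a hierarchy of Mal'cev products
 & pigeonhole principle\\
\bottomrule
\end{tabular}
\caption{What is needed besides an induction on the alphabet.}
\label{tab:tools}
\end{table}

The idea for $\Sigma_2$ is easiest to describe without modular predicates. Given a
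word $w\in L$ with alphabet $B$, we need a product of boundedly many letters and
languages $C^*$ which contains $w$ and is contained in $L$. We first ignore the
bound. By the pigeonhole principle and the inequality, every stretch of $w$ that
runs through the whole alphabet $|M|^2$ times has a factor which can be replaced
by $B^*$. Doing this everywhere, and treating the rest by induction on the
alphabet, gives a product $Q_0B^*Q_1\cdots B^*Q_k$ in which each $Q_i$ is short,
although $k$ is unbounded. Now the languages $Q_0B^*\cdots Q_iB^*$ decrease as $i$
grows. Their images in the syntactic monoid $M$ therefore change fewer than $|M|$
times, and every factor $Q_iB^*$ which causes no change can be deleted.

\begin{example}
Let $A=\{a,b\}$, $L=A^*aaA^*$ and $w=(ab)^{3n}\,a\,(ab)^{3n}$. In any word of $L$,
a factor $ababab$ may be replaced by an arbitrary word of $abA^*ab$. Hence
\[
  w\in (abA^*ab)^n\,a\,(abA^*ab)^n\subseteq L .
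\]
The prefixes of this product ending in $A^*$ have only two different images in the
syntactic monoid: one before the factor $abaab$ and one after it. Deleting all
factors $ababA^*$ leaves $ab\,A^*\,abaab\,A^*\,ab$, which no longer depends on~$n$.
\end{example}

The statements proved here are not new, and several ingredients are borrowed.
Replacing a factor between two idempotents by $B^*$ is the key step of Pin and
Weil. Cutting a word into shortest factors with full alphabet is a classical
device, see~\cite{sim75,sch76,tw98}, and it also appears in the part
of~\cite{kw13} on $\FO^2$. Descending chains of right ideals are a standard tool
as well. The translations in Section~\ref{sec:hom} follow~\cite{cps06,kw13}, the
two pumping lemmas are standard, and Section~\ref{sec:fo2} adapts the usual
argument for $\FO^2[{<}]$, cf.~\cite{tw98,dgk08}. Our contribution is to insert
unboundedly many stars and to prune them afterwards (Lemmas~\ref{lem:insert}
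and~\ref{lem:delete} and Proposition~\ref{prp:cover}), which makes factorization
forests unnecessary. We know of no earlier proof along these lines.

\section{Preliminaries}

\paragraph*{Words.}
Let $A$ be a finite alphabet. The positions of $w\in A^*$ are $1,\dots,|w|$, the
set of letters of $w$ is $\alpha(w)$, and $\varepsilon$ is the empty word. Residues
modulo $n$ are taken in $\{1,\dots,n\}$. We put $T_n(A)=A\times\{1,\dots,n\}$, and
$\tau_n(w)\in T_n(A)^*$ arises from $w$ by pairing each letter with its position
modulo~$n$.

Whenever an integer $s\ge1$ is fixed, we call the words in $A^s$ \emph{blocks} and
write $W=(A^s)^*$. The \emph{content} of $w\in W$ is $c(w)=\alpha(\tau_s(w))$. We
have $c(uv)=c(u)\cup c(v)$ for $u,v\in W$. For $\Gamma\subseteq T_s(A)$ let
\[
  W_\Gamma=\{w\in W\mid c(w)\subseteq\Gamma\}.
\]
This is the monoid $(A_1\cdots A_s)^*$ with $A_i=\{a\mid (a,i)\in\Gamma\}$. In
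particular, $W_\emptyset=\{\varepsilon\}$.

\paragraph*{First-order logic with modular predicates.}
Variables range over positions. The atomic formulas are $\top$, $\bot$,
$\lambda(x)=a$ (position $x$ carries the letter $a$), $x=y$, $x<y$, and the
\emph{modular predicates} $\MOD^n_i(x)$ and $\LEN^n_i$, which say that $x$,
respectively the length of the word, is congruent to $i$ modulo~$n$. A formula is in
$\Sigma_2$ if only atomic formulas are negated and no existential quantifier lies
in the scope of a universal one. (Negated atoms can be rewritten as disjunctions of
atoms.) On non-empty words, such a formula has a prenex form with prefix
$\exists^*\forall^*$. A language is definable in $\Delta_2$ if both it and its
complement are definable in $\Sigma_2$. The fragment $\FO^2$ consists of the
formulas with only two variable names. The suffix $[{<},\MOD]$ allows modular
predicates and the suffix $[{<}]$ forbids them.

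\paragraph*{Monoids.}
Every finite monoid $M$ comes with a partial order compatible with multiplication.
The idempotent power of $x\in M$ is $x^\omega$. For $X\subseteq M$, we write
$X\le y$ if $x\le y$ for all $x\in X$, and similarly $X=y$. A \emph{stability
index} of a homomorphism $h:A^*\to M$ is an integer $s\ge1$ with
$h(A^s)=h(A^{2s})$. It exists because $h(A)$ has an idempotent power in the monoid
of subsets of $M$, and it satisfies $h(A^{ks})=h(A^s)$ for all $k\ge1$.

\section{Homomorphisms and Recognition}\label{sec:hom}

A homomorphism $h:A^*\to M$ \emph{recognizes} $L$ if $h(u)\le h(v)$ and $v\in L$
imply $u\in L$. The \emph{syntactic homomorphism} $h_L$ of a regular language $L$ is
the surjective homomorphism for which $h_L(u)\le h_L(v)$ holds if and only if
$pvq\in L$ implies $puq\in L$ for all words $p,q$. If $h$ recognizes $L$, then
$h(u)\le h(v)$ implies $h_L(u)\le h_L(v)$.

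For an idempotent $f$ of a monoid $N$, let $N_f$ be the submonoid generated by all
$x$ with $f\in NxN$. If $g$ is a homomorphism from a free monoid to $N$, then
$g(u)=f$ and $\alpha(v)\subseteq\alpha(u)$ imply $g(v)\in N_f$. If $g$ is
surjective, then every element of $N_f$ arises in this way: write it as a product
of generators, and let $u$ be a concatenation of preimages of $f$ which have
preimages of these generators as factors.

The class $\Vth$ consists of the finite monoids $N$ with $fN_ff\le f$ for all
idempotents $f$. In~\cite{kw13} it is written
$\llbracket x^\omega yx^\omega\le x^\omega\rrbracket\malcev\mathbf{J_1}$. The class
$\DA$ is defined by $fN_ff=f$. Both conditions pass to finite direct products,
since they can be checked in each component.

We take the next two definitions from~\cite{kw13}. A surjective homomorphism
$h:A^*\to M$ is in $\V*\VMOD$ if there are $n\ge1$ and a homomorphism
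$g:T_n(A)^*\to N$ with $N\in\V$ such that
\begin{equation}\label{eq:mod}
  |u|\equiv|v|\pmod n\ \text{ and }\ g(\tau_n(u))\le g(\tau_n(v))
  \quad\Longrightarrow\quad h(u)\le h(v).
\end{equation}
For a surjective $h:A^*\to M$, an idempotent $e\in M$ and $s\ge1$, the set $\Ms{e}$
consists of the images of those words $a_1\cdots a_k\in W$ in which each letter
$a_i$ satisfies $h(p_ia_iq_i)=e$ for some words with $|p_i|\equiv i-1$ and
$|q_i|\equiv-i\pmod s$. The words $p_ia_iq_i$ lie in $W$, and their concatenation
still has image $e$. Hence
\begin{equation}\label{eq:Me}
  \Ms{e}=\{h(v)\mid u,v\in W,\ h(u)=e,\ c(v)\subseteq c(u)\}.
\end{equation}
(For $k=0$, take for $u$ the $s$-th power of any preimage of $e$.) This set is
computable, because the pairs $(h(u),c(u))$ with $u\in W$ form a finite monoid
generated by the pairs coming from blocks. By~\eqref{eq:Me},
\begin{equation}\label{eq:full}
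  h(W_\Gamma)\subseteq\Ms{e}\qquad
  \text{whenever $u\in W$, $c(u)=\Gamma$ and $e=h(u)^\omega$.}
\end{equation}

The following two lemmas serve both fragments.

\begin{lemma}\label{lem:translate}
Let $\mathcal F$ be $\Sigma_2$ or $\FO^2$, and let $\V$ be closed under finite direct
products and contain the syntactic monoids of all $\mathcal F[{<}]$-definable
languages. If $L$ is definable in $\mathcal F[{<},\MOD]$, then $h_L\in\V*\VMOD$.
\end{lemma}

\begin{proof}
Take a sentence for $L$ with a single modulus $n$. For each residue $j$, replace the
predicates $\LEN^n_i$ by their truth values on words of length $j$, and replace
$\lambda(x)=a$ and $\MOD^n_i(x)$ by disjunctions of letter tests over $T_n(A)$. This
gives an $\mathcal F[{<}]$-definable language $L_j$ such that, for $|w|\equiv j$, we
have $w\in L$ if and only if $\tau_n(w)\in L_j$. Let $\sigma_i$ be the automorphism of
$T_n(A)^*$ which adds $i$ to all second components, and let
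$g=(h_{L_j}\circ\sigma_i)_{1\le i,j\le n}$. Its target is in $\V$.

Suppose that $u,v$ satisfy the premise of~\eqref{eq:mod} and that $pvq\in L$. Let
$i\equiv|p|$ and $j\equiv|pvq|$. Then $\tau_n(puq)$ is obtained from
$\tau_n(pvq)\in L_j$ by replacing the factor $\sigma_i(\tau_n(v))$ with
$\sigma_i(\tau_n(u))$. So it lies in $L_j$, and $puq\in L$. Thus $h_L(u)\le h_L(v)$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $s$ be a stability index of $h_L:A^*\to M$ and let $e\in M$ be idempotent. If $L$
is recognized by a homomorphism in $\Vth*\VMOD$, then $e\Ms{e}e\le e$. If it is
recognized by one in $\DA*\VMOD$, then $e\Ms{e}e=e$.
\end{lemma}

\begin{proof}
Let $n$ and $g$ belong to the recognizing homomorphism. Then~\eqref{eq:mod} also holds
for $h=h_L$. Let $u,v$ be as in~\eqref{eq:Me}. We may assume $v\neq\varepsilon$. Then
$u\ne\varepsilon$, so by stability some block $b$ has image $e$. By appending copies of
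$b$ to $u$ and $v$, at least one of them to $u$, we achieve $|u|\equiv s$ and
$|v|\equiv0\pmod{ns}$. This preserves $h(u)$, $e\,h(v)\,e$ and the inclusion
$c(v)\subseteq c(u)$.

The copies of $u$ in $u^n$ have the offsets $0,s,\dots,(n-1)s$ modulo $ns$. Hence
$\alpha(\tau_n(v))\subseteq\alpha(\tau_n(u^n))$. Let $z$ be a power of $u^n$ such that
$f=g(\tau_n(z))$ is idempotent. As $n$ divides $|z|$ and $|v|$, we get
\[
  g(\tau_n(zvz))=f\,g(\tau_n(v))\,f\le f=g(\tau_n(z)).
\]
Now~\eqref{eq:mod} gives $e\,h(v)\,e=h(zvz)\le h(z)=e$. In the case of $\DA$ the
displayed inequality is an equality, and~\eqref{eq:mod} applies in both directions.
\end{proof}

\section{The fragment $\Sigma_2$ with modular predicates}\label{sec:sigma2}

This section contains the proof of the main theorem of~\cite{kw13}.

\begin{theorem}[Kufleitner and Walter]\label{thm:sigma2}
Let $L\subseteq A^*$ have the syntactic homomorphism $h_L:A^*\to M$, and let $s$ be any
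stability index of $h_L$. The following are equivalent:
\begin{enumerate}
\item $L$ is definable in $\Sigma_2[{<},\MOD]$.
\item Some homomorphism in $\Vth*\VMOD$ recognizes $L$.
\item $e\Ms{e}e\le e$ for every idempotent $e\in M$.
\end{enumerate}
\end{theorem}

For the implications from 1 to 2 and from 2 to 3, only the usual pumping argument is
still missing.

\begin{lemma}\label{lem:pump}
The syntactic monoid of a $\Sigma_2[{<}]$-definable language $K$ is in $\Vth$.
\end{lemma}

\begin{proof}
Let $h_K(u)$ be idempotent, let $\alpha(v)\subseteq\alpha(u)$, and let $puq\in K$. We
have to show $puvuq\in K$, and we may assume $u\ne\varepsilon$. On non-empty words, $K$
is defined by some $\exists x_1\cdots\exists x_k\,\forall y_1\cdots\forall y_m\,\psi$ with
$\psi$ quantifier-free and $m\ge1$. Fix witnesses $x_1,\dots,x_k$ in
$w=p(u^m)^{k+1}q\in K$. One of the $k+1$ factors $u^m$ contains no witness. Replace it by
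$uvu$ and call the result $w'$. Any $m$ or fewer positions of $uvu$ spell a scattered
subword of $u^m$. So for each choice of $y_1,\dots,y_m$ in $w'$ there is a choice in $w$
which, together with the witnesses, satisfies the same atomic formulas. Hence $w'\in K$.
Finally, $h_K(w')=h_K(puvuq)$.
\end{proof}

We turn to the implication from 3 to 1. Fix $s\ge1$ and a surjective homomorphism
$h:A^*\to M$ with $e\Ms{e}e\le e$ for all idempotents $e$, and put $m=|M|^2$. The first
lemma inserts a factor $W_\Gamma$, and the second one removes such a factor.

\begin{lemma}\label{lem:insert}
If $z_1,\dots,z_m\in W$ all have content $\Gamma$, then there are $0\le i<j\le m$ with
\[
  h(z_1\cdots z_i\,W_\Gamma\,z_{j+1}\cdots z_m)\le h(z_1\cdots z_m).
\]
\end{lemma}

\begin{proof}
Two of the $m+1$ pairs $\big(h(z_1\cdots z_i),\,h(z_{i+1}\cdots z_m)\big)$ coincide, say
those for $i<j$. Call this pair $(x,y)$, and let $e=h(z_{i+1}\cdots z_j)^\omega$. Then
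$xe=x$ and $ey=y$. By~\eqref{eq:full},
\[
  x\,h(W_\Gamma)\,y=xe\,h(W_\Gamma)\,ey\le xey=xy=h(z_1\cdots z_m).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:delete}
Let $P=Q_0W_\Gamma Q_1\cdots W_\Gamma Q_k$ with non-empty $Q_i\subseteq W_\Gamma$ and
$k>|M|$. Then for some $0<i<k$, deleting $Q_iW_\Gamma$ yields a language $P'\supseteq P$
with $h(P')=h(P)$.
\end{lemma}

\begin{proof}
Since $W_\Gamma Q_iW_\Gamma\subseteq W_\Gamma$, every such deletion yields a superset of
$P$. For the same reason, the $k$ non-empty sets
$X_i=h(Q_0W_\Gamma\cdots Q_iW_\Gamma)\subseteq M$ satisfy
$X_0\supseteq\dots\supseteq X_{k-1}$. Hence $X_{i-1}=X_i$ for some $i$, and deleting
$Q_iW_\Gamma$ does not change the image.
\end{proof}

A \emph{monomial of length $n\geq 0$} is a product of $n$ languages, each of which is a
single block or of the form $W_\Delta$. It \emph{covers} a word $w$ if it contains $w$ and
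its image under $h$ is $\le h(w)$. If $P$ covers $u$ and $Q$ covers $v$, then $PQ$ covers
$uv$.

\begin{proposition}\label{prp:cover}
Every $w\in W$ with content $\Gamma$ is covered by a monomial $P\subseteq W_\Gamma$ of
length less than $(6|M|^3)^{|\Gamma|}$.
\end{proposition}

\begin{proof}
We use induction on $|\Gamma|$. If $\Gamma=\emptyset$, then $w=\varepsilon$ is covered by
the empty product. Let $\Gamma\ne\emptyset$ and $d=(6|M|^3)^{|\Gamma|-1}$. All monomials
below are subsets of $W_\Gamma$.

As long as possible, cut off the shortest prefix which lies in $W$ and has content
$\Gamma$. This gives $w=w_1\cdots w_nw'$ with $c(w')\subsetneq\Gamma$. Each $w_i$ is a word
of smaller content followed by one block. So, by induction, each of $w_1,\dots,w_n,w'$ is
covered by a monomial of length at most $d$.

Divide $w_1,\dots,w_n$ into consecutive groups of $m$ words, with fewer than $m$ words
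left over at the end. By Lemma~\ref{lem:insert}, the product of each group is covered by a
monomial $R\,W_\Gamma R'$ in which $R$ and $R'$ have length at most $md$. The product of
the leftover words and $w'$ is covered by a monomial of length at most $md$. Multiplying
these monomials, we see that $w$ is covered by
\[
  Q_0W_\Gamma Q_1\cdots W_\Gamma Q_k,
\]
where each $Q_i$ is a monomial of length at most $2md$. By repeated use of
Lemma~\ref{lem:delete}, we may assume $k\le|M|$. The total length is then at most
$(|M|+1)\,2md+|M|<6|M|^3d$.
\end{proof}

It remains to write down a formula.

\begin{lemma}\label{lem:formula}
For every monomial $P$ and every word $r$, the language $Pr$ is definable in
$\Sigma_2[{<},\MOD]$.
\end{lemma}

\begin{proof}
Split the blocks and $r$ into letters, and split each $W_\Delta$ into $\{\varepsilon\}$ and
$W_\Delta\setminus\{\varepsilon\}$. Then $Pr$ becomes a finite union of products
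$K_1\cdots K_n$, where each $K_i$ is a letter $a$ or a language
$W_\Delta\setminus\{\varepsilon\}$. In the second case, all words of $K_1\cdots K_{i-1}$ lie
in $W$. For $n=0$ we use $\forall y\,\bot$. Otherwise we guess the last position of each
factor:
\[
  \exists x_1\cdots\exists x_n\,\forall y\colon\ x_1<\dots<x_n\ \wedge\ y\le x_n\ \wedge\
  \bigwedge_{i=1}^n\big(x_{i-1}<y\le x_i\rightarrow\psi_i\big).
\]
Here $x_0<y$ is read as true, and $\psi_i$ is $y=x_i\wedge\lambda(y)=a$ in the first case and
$\MOD^s_s(x_i)\wedge\bigvee_{(a,j)\in\Delta}\big(\lambda(y)=a\wedge\MOD^s_j(y)\big)$ in the
second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sigma2}]
Lemmas~\ref{lem:pump} and~\ref{lem:translate} show that 1 implies 2, and
Lemma~\ref{lem:stable} shows that 2 implies 3. Assume 3 and let $h=h_L$. Each word of $L$ has
the form $wr$ with $w\in W$ and $|r|<s$. Let $P$ be the monomial for $w$ given by
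Proposition~\ref{prp:cover}. Then $wr\in Pr$ and $h(Pr)\le h(wr)$, so $Pr\subseteq L$. As the
lengths of $P$ and $r$ are bounded, only finitely many languages $Pr$ occur. Their union is
$L$, and Lemma~\ref{lem:formula} yields 1.
\end{proof}

Complementing $L$ reverses the order of $M$ and changes neither $h_L$ nor $\Ms{e}$. This
gives the criterion for $\Delta_2$.

\begin{corollary}\label{cor:delta2}
In the situation of Theorem~\ref{thm:sigma2}, $L$ is definable in $\Delta_2[{<},\MOD]$ if and
only if $e\Ms{e}e=e$ for every idempotent $e\in M$.\qed
\end{corollary}

\section{The fragment $\FO^2$ with modular predicates}\label{sec:fo2}

The second result of~\cite{kw13} can be proved with the same factorization. Nothing in this
section is needed for Theorem~\ref{thm:sigma2}.

A product $KaK'$ is \emph{$s$-modularly deterministic} if, for some $i$, all words of $K$ have
length $i$ modulo $s$ and none of them has the letter $a$ at a position congruent to $i+1$. It
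is \emph{$s$-modularly co-deterministic} if the same holds for $K'$, with positions counted
from the right. Let $\D_s$ be the smallest class which contains the languages
$(A_1\cdots A_s)^*$ with $A_i\subseteq A$ and is closed under these two kinds of products and
under finite disjoint unions, including the empty one.

\begin{theorem}[Kufleitner and Walter]\label{thm:fo2}
Let $L\subseteq A^*$ have the syntactic homomorphism $h_L:A^*\to M$, and let $s$ be any
stability index of $h_L$. The following are equivalent:
\begin{enumerate}
\item $L$ is definable in $\FO^2[{<},\MOD]$.
\item Some homomorphism in $\DA*\VMOD$ recognizes $L$.
\item $e\Ms{e}e=e$ for every idempotent $e\in M$.
\item $L\in\D_s$.
\end{enumerate}
\end{theorem}

Again we start with a pumping argument.

\begin{lemma}\label{lem:pump2}
The syntactic monoid of an $\FO^2[{<}]$-definable language is in $\DA$.
\end{lemma}

\begin{proof}
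Let $u\ne\varepsilon$, $\alpha(v)\subseteq\alpha(u)$ and $r\ge1$. It suffices to show that
$w=pu^rvu^rq$ and $w'=pu^ru^rq$ satisfy the same $\FO^2[{<}]$-sentences of quantifier depth at
most $r$. For $0\le i\le r$, the \emph{$i$-center} of either word is what remains after
removing the prefix $pu^i$ and the suffix $u^iq$. A position of $w$ and a position of $w'$ are
\emph{$i$-similar} if they are the same position of this prefix or of this suffix, or if both
lie in the $i$-centers and carry the same letter.

We claim that $i$-similar positions $x,x'$ satisfy the same formulas of depth at most $i$ with
at most one free variable. This is clear for $i=0$. As there are only two variables, the
induction step amounts to finding, for every position $y$ in one word, say $w$, an
$(i-1)$-similar position $y'$ in the other which compares to $x'$ as $y$ compares to $x$. If
$y=x$, take $y'=x'$. If $y$ is outside the $i$-center, take the same position of the prefix or
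suffix. Otherwise take a position with the letter of $y$ in the copy of $u$ immediately to the
left of the $i$-center if $y<x$, and immediately to its right if $y>x$. This proves the claim.
The lemma follows since the first positions of $w$ and $w'$ are $r$-similar.
\end{proof}

We record two closure properties of $\D_s$. Let $K\in\D_s$. First,
$aK=\{\varepsilon\}aK$ and $Ka=Ka\{\varepsilon\}$ are in $\D_s$, so we may multiply by words on
either side. Second, for every block $b$,
\begin{equation}\label{eq:closure}
  X\in\D_s,\quad X\subseteq W_\Delta,\quad c(b)\not\subseteq\Delta
  \qquad\Longrightarrow\qquad XbK,\ KbX\in\D_s .
\end{equation}
Indeed, choose $(a,j)\in c(b)\setminus\Delta$ and write $b=b'ab''$ with $|b'|=j-1$. Then
$(Xb')\,a\,(b''K)$ is $s$-modularly deterministic, and $(Kb')\,a\,(b''X)$ is $s$-modularly
co-deterministic.

\begin{proposition}\label{prp:det}
Let $h:A^*\to M$ be surjective with $e\Ms{e}e=e$ for all idempotents $e$. Then
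$E(\Gamma,x)=\{w\in W\mid c(w)=\Gamma,\ h(w)=x\}$ is in $\D_s$ for all $\Gamma\subseteq T_s(A)$
and $x\in M$.
\end{proposition}

\begin{proof}
We use induction on $|\Gamma|$. The language $E(\emptyset,x)$ is $\{\varepsilon\}$ or empty, so
let $\Gamma\ne\emptyset$. If $b$ is a block and $\Delta\subsetneq\Gamma=\Delta\cup c(b)$, we call
$E(\Delta,y)\,b$ a \emph{left piece} and $b\,E(\Delta,y)$ a \emph{right piece}. A word of $W$
with content $\Gamma$ has exactly one prefix in a left piece, namely its shortest prefix in $W$
with content $\Gamma$, and this prefix determines the piece. The same holds for suffixes and
right pieces.

Let $t=|M|$. From a word $w\in W$ with content $\Gamma$, remove such a prefix $t$ times and then
such a suffix $t$ times, but stop if a removal is impossible because the content of the
remainder has become too small. This places $w$ in a product
\[
  F_1\cdots F_k\,X\,G_\ell\cdots G_1
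\]
with left pieces $F_i$ and right pieces $G_i$. If we had to stop, $X$ is the language
$E(\Delta,y)$ containing the remainder, and $\Delta\subsetneq\Gamma$. Otherwise $k=\ell=t$ and we
let $X=W_\Gamma$. Every word of this product has content $\Gamma$ and leads to the same product.
So the finitely many products obtained partition the words of content $\Gamma$. Each of them is
in $\D_s$ by induction and~\eqref{eq:closure}.

It remains to see that $h$ is constant on each product. It is constant on pieces and on
$E(\Delta,y)$, so we only need to consider $X=W_\Gamma$. Let $p=p_1\cdots p_t$ with $p_i\in F_i$,
and let $q\in G_t\cdots G_1$. Two of the $t+1$ prefixes $p_1\cdots p_i$ have the same image.
Therefore $p=p'p''$ with $p',p''\in W_\Gamma$ and $h(p')e=h(p')$, where $e$ is the idempotent
power of the image of a word with content $\Gamma$. Symmetrically, $q=q''q'$ with $fh(q')=h(q')$
for another such idempotent $f$. For all $z\in h(W_\Gamma)$, \eqref{eq:full} gives $fef=f$ and
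$e(zf)e=e$, whence $ezf=ezfef=ef$. Thus, for $v\in W_\Gamma$,
\[
  h(pvq)=h(p')\,e\,h(p''vq'')\,f\,h(q')=h(p')\,ef\,h(q')
\]
does not depend on $v$.
\end{proof}

\begin{lemma}\label{lem:relativize}
Every language in $\D_s$ is definable in $\FO^2[{<},\MOD]$.
\end{lemma}

\begin{proof}
We construct sentences with modulus $s$ by induction. The language $W_\Gamma$ is defined by
$\LEN^s_s\wedge\forall x\bigvee_{(a,j)\in\Gamma}\big(\lambda(x)=a\wedge\MOD^s_j(x)\big)$, and unions
are disjunctions. Consider an $s$-modularly deterministic or co-deterministic product $KaK'$. By
taking a disjunction, it suffices to define its words of a given length $\ell$ modulo $s$. In these
words, the marked letter is at the first (respectively last) position satisfying
$\mu(x):=\big(\lambda(x)=a\wedge\MOD^s_j(x)\big)$, for a fixed $j$.

Being to the left or to the right of the first such position is expressed by
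$\neg\exists y\,(y\le x\wedge\mu(y))$ and $\exists y\,(y<x\wedge\mu(y))$, and the last position is
handled symmetrically. Restrict the quantifiers in the sentences for $K$ and $K'$ to the left and
the right part, respectively. Replace their length predicates by the truth values for lengths
congruent to $j-1$ and $\ell-j$, respectively. In the sentence for $K'$, replace $\MOD^s_i$ by
$\MOD^s_{i+j}$. The conjunction of the two results with $\LEN^s_\ell\wedge\exists x\,\mu(x)$ is the
desired sentence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo2}]
Lemmas~\ref{lem:pump2} and~\ref{lem:translate} show that 1 implies 2, and Lemma~\ref{lem:stable}
shows that 2 implies 3. The language $L$ is the disjoint union of the languages $E(\Gamma,x)\,r$ with
$|r|<s$ and $x\,h_L(r)\in h_L(L)$, so 3 implies 4 by Proposition~\ref{prp:det}. Finally, 4 implies 1
by Lemma~\ref{lem:relativize}.
\end{proof}

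Comparing Theorem~\ref{thm:fo2} with Corollary~\ref{cor:delta2}, we obtain the last result.

\begin{corollary}
The fragments $\FO^2[{<},\MOD]$ and $\Delta_2[{<},\MOD]$ define the same languages.\qed
\end{corollary}

\section*{Conclusion}

We have derived the decidable characterizations of $\Sigma_2[{<},\MOD]$ and $\FO^2[{<},\MOD]$ without
factorization forests and without the corresponding theorems for the signature~$[{<}]$. The modular
predicates add little to the difficult implication: one reads words block by block and measures their
alphabet in $T_s(A)$.

Stability was used only in Lemma~\ref{lem:stable}. We may therefore take $s=1$ in
Proposition~\ref{prp:cover}, in which case $\Ms{e}=M_e$. Together with Lemmas~\ref{lem:pump}
and~\ref{lem:formula}, this proves the theorem of Pin and Weil that $\Sigma_2[{<}]$ corresponds to
$\Vth$. The resulting monomials have length less than $(6|M|^3)^{|A|}$, which is polynomial in $|M|$ for
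a fixed alphabet; reading them off a factorization forest of height linear in $|M|$ gives an exponential
bound. On the other hand, our argument depends on the content of a product being the union of the
contents of its factors. It does not replace factorization forests in the characterization of the
polynomial closure of an arbitrary class~\cite{pz18}.

\end{document}
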